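# The optimal Hersch deficit and the joint range of the first two eigenvalues on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** For metrics of area $4\pi$ on $\mathbb S^2$ and each value of $\lambda_1$, we determine the least possible deficit in Hersch's inequality and the unique metric attaining it. This gives the optimal form of a recent inequality of Wang and Zeng, and it determines the joint range of $(\lambda_1,\lambda_2)$ completely. We also prove a sharp inequality between $\lambda_1,\lambda_2,\lambda_3$, and find the exact asymptotic constant in the exponential refinement of Nadirashvili's bound.

## 1. Introduction

A Radon measure $\mu$ on $\mathbb S^2$ is *admissible* if $W^{1,2}(\mathbb S^2)\to L^2(\mu)$ is compact. Such a measure has no atoms. The Dirichlet energy $D$ on $L^2(\mu)$ has eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, with eigenfunctions $\phi_j$ [GKL]. By uniformization, this setting includes all smooth metrics. Unless stated otherwise, $\mu$ is admissible and has mass $4\pi$. Put
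$$\mathcal H=\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}-\frac32,\qquad \mathscr R=\{(\lambda_1(\mu),\lambda_2(\mu))\}.$$

### Known results

Hersch [H] proved $\mathcal H\ge0$. For smooth metrics, $\lambda_2<4$ [N] and $\lambda_3\le 6$ [KNPP]. The best previous refinements in terms of eigenvalues are those of Wang and Zeng [WZ1, Theorems 1.1, 1.2, 1.4]:
$$\mathcal H\ge\frac9{160}(2-\lambda_1)^2,\qquad \mathcal H\ge\frac1{183}\sum_{i=1}^3(\lambda_i-2)^2,\qquad \lambda_2<4-\frac e{25}e^{-2/\lambda_1}.\tag{1}$$
The first is sharp in the limit $\lambda_1\to2$. They also give inner and outer bounds for $\mathscr R$, and leave the region between them undecided. Their sequel [WZ2] treats other manifolds. Remainders in negative Sobolev norms, which we do not consider, appear in [WZ1] and [L].

Petrides [P] showed that critical metrics for functions of $(\lambda_1,\lambda_2)$ come from minimal spheres in ellipsoids. He described the planar ones, and constructed embedded nonplanar ones by maximizing under imposed symmetries. Nonplanar minimal spheres in ellipsoids had been found in [HK] and [BP].

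### New results

Let $0<a\le1$. An *$a$-profile* is a smooth triple $(f,v,w)$ on $\mathbb R$, with $v>0$ and $v\in L^2$, such that for some function $V$
$$\begin{gathered}f''=-aVf,\qquad v''=(1-V)v,\qquad w''=-Vw,\\ af^2+v^2+w^2=1,\qquad f'^2+v'^2+w'^2=v^2.\end{gathered}\tag{2}$$
Then $(f,v\cos\theta,v\sin\theta,w)$ conformally parametrizes a minimal sphere of revolution in the ellipsoid $\{ax_0^2+x_1^2+x_2^2+x_3^2=1\}$. We identify profiles that differ by a translation or by the signs of $f$ and $w$.

A profile is *planar* if $w\equiv0$. There is exactly one planar profile, and it describes a prolate spheroid. A profile is *two-sheeted* if $f$ has exactly one zero and $w$ has exactly two.

**Theorem 1 (optimal deficit).** *There is a number $a_*\in(\frac14,\frac13)$ with the following properties.*

1. *For $a<a_*$ there is exactly one two-sheeted $a$-profile. After a translation, $f$ is odd and $v,w$ are even.*

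2. *Let $V_a$ belong to this profile if $a<a_*$, and to the planar profile if $a\ge a_*$. Put $\Lambda(a)=\frac12\int_{\mathbb R}V_a$. Then $g_a=\Lambda(a)^{-1}V_a(t)(dt^2+d\theta^2)$ is a smooth metric of area $4\pi$ on $\mathbb S^2$, with $\lambda_1=a\Lambda(a)$ and $\lambda_2=\lambda_3=\Lambda(a)$. The relation $\Gamma(a\Lambda(a))=\Lambda(a)$ defines a continuous, strictly decreasing function $\Gamma$ on $(0,2]$.*

3. *Every $\mu$ satisfies*
$$\boxed{\ \mathcal H\ \ge\ \frac1{\lambda_1}+\frac2{\Gamma(\lambda_1)}-\frac32.\ }\tag{3}$$
*Equality holds if and only if $\mu$ is, up to a Möbius transformation, the area measure of some $g_a$.*

Thus (3) is attained for every value of $\lambda_1\in(0,2]$. The number $2\pi\Lambda(a)$ is the area of the corresponding minimal sphere. For $a\ge a_*$, a range which covers all $\lambda_1\ge1.01$, we have
$$\Lambda(a)=\Lambda_0(a):=1+\frac{\arcsin\sqrt{1-a}}{\sqrt{a(1-a)}}.\tag{4}$$
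For $a<a_*$, $\Lambda(a)$ is determined by (2), and we have no closed formula. As an example, at $\lambda_1=\frac12+\frac\pi4$ the least deficit is $\frac8{2+\pi}-\frac32\approx0.0559$, while (1) gives $0.0287$.

**Theorem 2 (joint range).** *We have*
$$\mathscr R=\{(x,y):0<x\le2,\ x\le y\le\Gamma(x)\}.$$
*The upper boundary is attained only by the metrics $g_a$. Moreover,*
$$4-\Gamma(x)\sim\frac8e\,e^{-2/x}\qquad(x\to0).\tag{5}$$

In particular, every maximizer of $\lambda_1+t\lambda_2$ with $t>0$ is one of the $g_a$. So the symmetries imposed in [P] hold automatically.

**Theorem 3 (ellipsoid inequality).** *For an admissible measure of any mass,*
$$\mu(\mathbb S^2)\le2\operatorname{Area}\{x\in\mathbb R^3:\lambda_1x_1^2+\lambda_2x_2^2+\lambda_3x_3^2=1\}.\tag{6}$$
*For every ratio $\lambda_1:\lambda_2:\lambda_3$ sufficiently close to $1:1:1$, equality is attained by a smooth metric.*

**Corollary 4.** *Every smooth metric of area $4\pi$ satisfies*
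$$\mathcal H\ge\frac9{80}\,\frac{(2-\lambda_1)^2}{\lambda_1},\qquad \mathcal H\ge\frac1{120}\sum_{i=1}^3(\lambda_i-2)^2.$$

The first bound improves (1) by the factor $2/\lambda_1$. We do not claim that $1/120$ is sharp.

Theorem 1 rests on two new steps. Section 2 reduces the problem to measures on a line, by averaging over a well-chosen circle of Möbius transformations. Section 3 proves uniqueness of two-sheeted profiles, by turning (2) into a cooperative system.

## 2. Symmetrization

Let $\nu$ be a finite nonzero measure on $\mathbb R$, with mass $|\nu|$, and let $\operatorname{Var}_\nu(y)=\min_c\int(y-c)^2d\nu$. Define
$$r_0(\nu)=\sup_{v\in H^1(\mathbb R)}\frac{\int v^2d\nu}{\int(v'^2+v^2)\,dt},\qquad r_j(\nu)=\sup_{\dim\mathcal Y=j}\ \min_{0\neq y\in\mathcal Y}\frac{\operatorname{Var}_\nu(y)}{\int y'^2dt}\quad(j=1,2).$$
Here $\mathcal Y$ ranges over subspaces of the Lipschitz functions with compactly supported derivative, modulo constants.

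Let $k_t=\frac12e^{-|\cdot-t|}$ be the reproducing kernel of $H^1$. Then $r_0$ is the top eigenvalue of the compact operator $\int k_t\otimes k_t\,d\nu(t)$ on $H^1$. Equivalently, it is the top eigenvalue of the positive kernel $\frac12e^{-|t-t'|}$ on $L^2(\nu)$. So it is simple and has a positive eigenfunction $v_\nu$, which we normalize in $H^1$.

Identify the twice punctured sphere with the cylinder by $z=e^{t+i\theta}$. If $\nu\otimes d\theta$ is admissible, we can separate variables. The Fourier mode $0$ has eigenvalues $0,1/r_1,1/r_2,\dots$. The modes $\pm1$ have lowest eigenvalue $1/r_0$, and all higher modes have larger eigenvalues.

Set
$$N_a(\nu)=\max\Big\{a\,r_1,\ r_0,\ \frac{r_0+r_2}2\Big\}.$$
This is homogeneous of degree one in $\nu$.

**Proposition 5.** *Define $\eta$ by $2/\eta=1/\lambda_2+1/\lambda_3$, and put $a=\lambda_1/\eta$. There is a Möbius coordinate $z=e^{t+i\theta}$ such that $\nu=\frac1{2\pi}t_*\mu$ satisfies $N_a(\nu)\le1/\eta$. If in addition $r_0(\nu)=1/\eta$, then $\mu=\nu\otimes d\theta$.*

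*Proof.* As in [H] and [N], we obtain orthogonality from topology. Here, however, the radial part of the trial function depends on $\mu$; compare the method of prescribed level lines in [PS].

For unit linear forms $\xi,\zeta$ on $\mathbb C^2$, consider the function $F=\xi/\zeta$ on $\mathbb{CP}^1=\mathbb S^2$. Put $\nu=\frac1{2\pi}(\log|F|)_*\mu$ and
$$G(\xi,\zeta)=\int v_\nu(\log|F|)\,\frac F{|F|}\,(1,\phi_1)\,d\mu\in\mathbb C^2.$$
Since $\mu$ has no atoms, dominated convergence shows that $\int k_t\otimes k_t\,d\nu$ is norm-continuous in $(\xi,\zeta)$. This includes the pairs where $\xi$ and $\zeta$ are proportional. As the top eigenvalue is simple, $v_\nu$ varies continuously in $H^1$, hence in the uniform norm. So $G$ is continuous.

For $|\alpha|=|\beta|=1$ we have $G(\alpha\xi,\beta\zeta)=\alpha\bar\beta\,G(\xi,\zeta)$. Thus $G$ is a section of $\mathcal O(1,-1)\oplus\mathcal O(1,-1)$ over $\mathbb{CP}^1\times\mathbb{CP}^1$. The Euler number of this bundle is $c_1(\mathcal O(1,-1))^2=-2$, so $G$ has a zero. If $\xi$ and $\zeta$ are proportional, then $F$ is constant and the first component of $G$ is nonzero. Hence at a zero of $G$, the function $z=F$ is a Möbius coordinate.

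Let $q(u)=\int u^2d\mu/D(u)$. Suppose $u,\tilde u$ are $D$-orthogonal to each other and $L^2(\mu)$-orthogonal to $1$ and $\phi_1$. Ky Fan's principle gives
$$q(u)+q(\tilde u)\le2/\eta.\tag{7}$$
Equality holds only if their span has a basis of eigenfunctions for $\lambda_2$ and $\lambda_3$.

The functions $u_1=v_\nu\cos\theta$ and $u_2=v_\nu\sin\theta$ form such a pair, and $q(u_1)+q(u_2)=2r_0$. Hence $r_0\le1/\eta$.

Every two-dimensional $\mathcal Y$ contains a nonzero class with a representative $y(t)$ orthogonal to $1$ and $\phi_1$. Apply (7) to $y$ and to a function $u_i$ with $q(u_i)\ge r_0$. This gives $r_0+r_2\le2/\eta$. Testing $\lambda_1$ with functions of $t$ gives $r_1\le1/\lambda_1$. Thus $N_a(\nu)\le1/\eta$.

Suppose that $r_0=1/\eta$. After a shift of $\theta$, the functions $u_1,u_2$ are eigenfunctions of $\mu$ for $\lambda_2,\lambda_3$. They also solve the eigenvalue equation of $\bar\mu=\nu\otimes d\theta$ with eigenvalue $\eta$. Therefore $\lambda_2\mu=\eta\bar\mu$ on $\{u_1\ne0\}$, and $\lambda_3\mu=\eta\bar\mu$ on $\{u_2\ne0\}$. These two sets cover the cylinder, and their intersection has positive $\bar\mu$-measure. So $\lambda_2=\lambda_3=\eta$ and $\mu=\bar\mu$. ∎

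## 3. Profiles

### 3.1 Basic properties

Differentiating the constraint in (2) twice gives
$$V=\frac{af'^2+v'^2+w'^2+v^2}{a^2f^2+v^2+w^2},\qquad\text{so that}\qquad v^2\le V\le2v^2/a.\tag{8}$$
Since $v\in L^2$ and $|v'|\le v$, the functions $v,V,f',v',w'$ tend to $0$ at $\pm\infty$. The equation for $v$ first gives exponential decay of $v$ and $V$, and then gives $v\sim c_\pm e^{-|t|}$ with $c_\pm>0$.

Near each pole, therefore, $V(dt^2+d\theta^2)=\rho|dz|^2$ with $\rho$ bounded above and away from zero. The bounded map $u=(f,ve^{i\theta},w)$ solves $-\Delta u=\rho\operatorname{diag}(a,1,1,1)u$ across the pole. By (8), $\rho$ is a smooth function of $(u,\nabla u)$. Elliptic regularity shows that the metric is smooth. Integration by parts gives
$$\int V=\int V(af^2+v^2+w^2)=2\int v^2.$$

Since $V$ is positive and decays exponentially, Sturm's theory applies to $-y''=\sigma Vy$ with $y'(\pm\infty)=0$. Its spectrum is discrete and simple, and the eigenfunction for $1/r_j$ has exactly $j$ zeros. The derivative of an eigenfunction is strictly monotone on each nodal interval and vanishes at $\pm\infty$. So it has exactly $j-1$ zeros.

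### 3.2 The planar profile

Write $b=a^{-1/2}$, $f=bz$, $v=\sqrt{1-z^2}$ and $L^2=b^2(1-z^2)+z^2$, where now $z\in(-1,1)$. Then (2) is equivalent, up to the sign of $z$, to
$$z'=(1-z^2)/L,\qquad V\,dt=b^2(L^{-1}+L^{-3})\,dz=:\nu^0_a.$$
In particular $\frac12|\nu_a^0|=\int_{-1}^1L\,dz=\Lambda_0(a)$. Also $r_0=1$ because $v>0$, and $r_1=1/a$ because $f$ has one zero.

**Lemma 6.** *There is $a_*\in(\frac14,\frac13)$ such that $r_2(\nu_a^0)\le1$ if and only if $a\ge a_*$.*

*Proof.* In the variable $z$ the Rayleigh quotient is
$$\int(1-z^2)L^{-1}y_z^2\,dz\Big/\int b^2(L^{-1}+L^{-3})\,y^2\,dz.$$
The weight in the numerator is strictly decreasing in $b$. Since $0\le b\,\partial_bL\le L$ and $L\ge1$,
$$b\,\partial_b\big[b^2(L^{-1}+L^{-3})\big]\ge b^2(L^{-1}-L^{-3})\ge0.$$
So $\sigma(a)=1/r_2(\nu_a^0)$ is strictly increasing in $a$. It is also continuous.

The corresponding eigenfunction is even. Its derivative $W$ may be taken positive on $(0,\infty)$, and it solves $-(W'/V)'=\sigma W$. For $W_0=zz'$ one computes
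$$\frac{W_0'}V=a\Big(\frac{(1-z^2)L^2}{1+L^2}-z^2\Big),\qquad -\Big(\frac{W_0'}V\Big)'=a\Big(4-\frac4{(1+L^2)^2}\Big)W_0.$$
Multiply by $W$ and integrate by parts on $(0,\infty)$. The boundary terms vanish, because $W,W_0$ vanish at both ends and $W'/V,W_0'/V$ are bounded. Hence $3a<\sigma(a)<4a$ for $a<1$. Define $a_*$ by $\sigma(a_*)=1$. ∎

The number $a_*^{-1/2}\in(\sqrt3,2)$ is the semi-axis at which the spheroid acquires a rotationally symmetric Jacobi field with two nodal circles. It is therefore smaller than the value $2$ suggested on numerical grounds in [BP].

### 3.3 Uniqueness

**Proposition 7.** *For $a<1$ there is at most one two-sheeted $a$-profile. After a translation, $f$ is odd and $v,w$ are even.*

*Proof.* By §3.1 we can normalize so that $f'>0$, $w(0)<0$, and $tw'(t)>0$ for $t\ne0$. Call the restriction of such a profile to $[0,\infty)$ a *half*. Each profile has two halves, coming from $(f,v,w)(t)$ and from $(-f,v,w)(-t)$.

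**Step 1: new variables.** On a half, for $t>0$, put
$$\tanh\psi=-\frac{v'}v,\quad X=\frac f{f'},\quad Y=\frac w{w'},\quad A=X+\psi,\quad B=Y+\psi,\quad\tau=\frac{w'^2}{f'^2}.$$
Write $\mathsf c=\cosh\psi$, $\mathsf s=\sinh\psi$, $P=aX^2+\mathsf c^2$ and $Q=Y^2+\mathsf c^2$. From (2),
$$\psi'=V\mathsf c^2-1,\qquad X'=1+aVX^2,\qquad Y'=1+VY^2.\tag{9}$$
Hence $A'=VP$ and $B'=VQ>0$. Also $(\log\tau)'=2V(aX-Y)$.

We have $v^2=\mathsf c^2(f'^2+w'^2)$. So the identity $aff'+vv'+ww'=0$ becomes
$$a(A-\psi)+\tau(B-\psi)=(1+\tau)\,\mathsf{sc}.\tag{10}$$
For arbitrary $A,B\in\mathbb R$ and $\tau\ge0$, this equation determines $\psi$ uniquely and smoothly. With $Z=\mathsf{sc}-Y$, it says that $aX-Y=(1+\tau)Z$. We obtain the closed system
$$\frac{dA}{dB}=\frac PQ,\qquad\frac{d\log\tau}{dB}=\frac{2(1+\tau)Z}Q.\tag{11}$$

**Step 2: the system is cooperative.** Put $\kappa=a+\tau+(1+\tau)\cosh2\psi$. Then (10) gives $\psi_A=a/\kappa$ and $\psi_\tau=-Z/\kappa$. At fixed $A$ and $B$, the $\psi$-derivatives are $P_\psi=-2\tau Z$, $Q_\psi=2Z$ and $Z_\psi=2\mathsf c^2$. Using the identity $\mathsf c^2Q-Z^2=(\mathsf sY+\mathsf c)^2$, we find
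$$\partial_\tau\frac PQ=\frac{2Z^2(P+\tau Q)}{\kappa Q^2}\ge0,\qquad\partial_A\frac ZQ=\frac{2a(\mathsf sY+\mathsf c)^2}{\kappa Q^2}\ge0.\tag{12}$$

**Step 3: the end $t=0$.** Here $B\to-\infty$. Put $B=-\cot x$ and $\varrho=\tau/\sin^2x$. As $t\to0$, the pair $(A,\varrho)$ tends to $(A_0,\varrho_0)=(A(0),\,w(0)^2/f'(0)^2)$.

Equation (10) is regular at $x=0$, because $\tau=\varrho\sin^2x$ and $\tau B=-\varrho\sin x\cos x$. Let
$$\hat Q=Q\sin^2x=(\cos x+\psi\sin x)^2+\mathsf c^2\sin^2x>0.$$
Then (11) becomes
$$\frac{dA}{dx}=\frac P{\hat Q},\qquad\frac{d\log\varrho}{dx}=\frac{2(aX+\psi)+2(1-\hat Q)\cot x}{\hat Q}.$$
Since $\hat Q=1$ at $x=0$, this system is smooth for $x\in[0,\pi)$ and $(A,\log\varrho)\in\mathbb R^2$. It is cooperative by (12).

Suppose two halves satisfy $A_0\le\tilde A_0$ and $\varrho_0\le\tilde\varrho_0$. Cooperative systems preserve the componentwise order, by Kamke's comparison theorem [S, Ch. 3]. So $A\le\tilde A$ and $\tau\le\tilde\tau$ at equal values of $B$.

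**Step 4: such ordered data must be equal.** As $t\to\infty$, both $f$ and $w$ have positive limits, and $f'=a\int_t^\infty Vf$, $w'=\int_t^\infty Vw$. Thus $aX\sim Y\sim1/\int_t^\infty V\to\infty$, and $\tau$ stays bounded. By (10), $\psi=O(\log Y)$. Hence $B\to\infty$ and $aA\sim B$ on each half, so $\tilde A-A=o(B)$.

At any state with $aA\sim B\to\infty$ and $\tau$ bounded, (10) gives $\mathsf{sc}\sim B$. Consequently $Q\sim B^2$, $P=O(B^2)$, $Z=O(B)$ and $\kappa\ge B$. Therefore
$$\partial_A\frac PQ=\frac{2aX}Q-\frac{2aZ(P+\tau Q)}{\kappa Q^2}=\frac{2+o(1)}B.$$
Together with (12), this yields
$$\frac d{dB}(\tilde A-A)\ge\frac3{2B}(\tilde A-A)\qquad\text{for large }B.$$
Since $0\le\tilde A-A=o(B)$, we must have $\tilde A=A$ for all large $B$.

If $\tilde\tau>\tau$ on an interval of such $B$, then (11) and (12) force $Z=0$ there, that is, $aX=Y$. Differentiating this with (9) gives $a=1$, a contradiction. So the two solutions agree for large $B$, hence everywhere, and $(A_0,\varrho_0)=(\tilde A_0,\tilde\varrho_0)$.

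**Step 5: conclusion.** The two halves of one profile have data $(\pm A_0,\varrho_0)$. These are ordered, so $A_0=0$. The data of any two profiles are then ordered as well, so they have the same $\varrho_0$.

At $x=0$, (10) gives $\psi=0$, and so $X=0$. Thus at $t=0$,
$$f=v'=w'=0,\qquad f'=v=\varepsilon,\qquad w=-\sqrt{1-\varepsilon^2},\tag{13}$$
where $\varepsilon=(1+\varrho_0)^{-1/2}$. Uniqueness for the initial value problem given by (2) and (8) proves both assertions. ∎

## 4. The extremal problem on the line

**Proposition 8.** *The maximum of $|\nu|$ subject to $N_a(\nu)\le1$ is attained, and the maximizer $\nu_a$ is unique up to translation. For $a\ge a_*$ it is $\nu^0_a$. For $a<a_*$ it is $V\,dt$ for a two-sheeted $a$-profile. In all cases $r_0(\nu_a)=1$, $r_1(\nu_a)=1/a$ and $|\nu_a|\le2\Lambda_0(a)$.*

*Proof.* **Existence.** Let $N_a(\nu)\le1$, and translate so that $0$ is a median of $\nu$. Testing $r_0$ with $\min(1,e^{1-|t|})$ gives $\nu([-1,1])\le4$. Testing $r_1$ with $\min(t_+/R,1)$ gives $\nu([R,\infty))\le2/(aR)$, and similarly on the left. So a maximizing sequence is bounded and tight. Each $r_j$ is a supremum of weakly continuous functions of $\nu$, so it is lower semicontinuous. A weak limit is therefore a maximizer.

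Let $\nu$ be any maximizer, and put $M=|\nu|$. Then $N_a(\nu)=1$.

**First variation.** Since $r_1<\infty$, the form $\operatorname{Var}_\nu$ is given by a bounded operator $K$ on the Hilbert space $\{y:y'\in L^2\}/\mathbb R$. We do not yet know that $K$ is compact.

An eigenfunction with eigenvalue $r>0$, taken with $\nu$-mean zero, solves $-y''=r^{-1}y\nu$. It is unique up to a factor. Indeed, the Wronskian of two such functions is a constant $C$. Since $y=O((1+|t|)^{1/2})$ and $y'\in L^2$, we get $C(1+|t|)^{-1/2}\in L^2$, so $C=0$.

For each $j\in\{0,1,2\}$ with $r_j>0$, let $e_j$ be the eigenfunction for $r_j$ with $\int e_j^2d\nu=1$. If $r_j$ is not an eigenvalue, put $e_j=0$. We claim that for every finitely supported probability measure $\chi$,
$$r_j(\nu+\delta\chi)\le r_j\Big(1+\delta\int e_j^2d\chi\Big)+o(\delta)\qquad(\delta\downarrow0).\tag{14}$$

For $j=1,2$ and $y$ of $\nu$-mean zero, we have $\operatorname{Var}_{\nu+\delta\chi}(y)\le\operatorname{Var}_\nu(y)+\delta\int y^2d\chi$. The spectral subspace of $K$ for $[0,r_j]$ has codimension at most $j-1$. So $r_j(\nu+\delta\chi)$ is at most the supremum of the right-hand side over unit vectors of that subspace. Choose $y_\delta$ within $\delta^2$ of this supremum. Then $(r_j-K)y_\delta\to0$, so every weak limit of $y_\delta$ lies in the unit ball of $\ker(K-r_j)$. The form $\int y^2d\chi$ has finite rank and is weakly continuous, so (14) follows. The case $j=0$ is the same. If $r_j=0$, then simply $r_j(\nu+\delta\chi)=O(\delta)$.

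Associate with the three terms of $N_a$ the functions
$$h_1=e_1^2,\qquad h_2=e_0^2,\qquad h_3=\tfrac12(r_0e_0^2+r_2e_2^2).$$
Call a term *active* if it equals $1$. Active terms involve only positive $r_j$. By maximality, $N_a(\nu+\delta\chi)\ge1+\delta/M$. So (14) gives $\max_{i\text{ active}}\int h_i\,d\chi\ge1/M$ for every $\chi$. By separation of convex sets, there are weights $\alpha_i\ge0$ with sum $1$, supported on the active terms, such that
$$\Phi:=M\sum\alpha_ih_i\ge1\quad\text{on }\mathbb R.$$
Since $\int\Phi\,d\nu\le M$, we have $\Phi=1$ on $\operatorname{supp}\nu$.

**Regularity.** Put $\sigma_j=1/r_j$ and write $\Phi=\sigma_1f^2+\sigma_0v^2+\sigma_2w^2$. Here $f,v,w$ are multiples of $e_1,e_0,e_2$, with $v\ge0$, and absent terms are omitted. As measures,
$$\tfrac12\Phi''=\big(\sigma_1f'^2+\sigma_0(v'^2+v^2)+\sigma_2w'^2\big)dt-\big(\sigma_1^2f^2+\sigma_0^2v^2+\sigma_2^2w^2\big)\nu.\tag{15}$$
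On a bounded gap of $\operatorname{supp}\nu$, the function $\Phi$ is convex and equals $1$ at both ends. On an unbounded gap, $f$ and $w$ are constant and $v$ is nonincreasing towards infinity. In both cases $\Phi\le1$ on the gap. Thus $\Phi\equiv1$.

The coefficient of $\nu$ in (15) is then bounded away from zero. So $\nu=V\,dt$ with $V$ locally bounded, and by bootstrapping all the functions are smooth. The function $f'^2+v'^2+w'^2-v^2$ is integrable and has derivative $-V\Phi'=0$. Hence
$$f'^2+v'^2+w'^2=v^2.\tag{16}$$
If $v\equiv0$, then $f$ and $w$ are constants of mean zero, which contradicts $\Phi=1$. So $v>0$.

**Identification.** Suppose $r_0<1$. Then $\alpha_2=0$, so $\alpha_3>0$ and $r_2>1>r_0$. This gives
$$\int w'^2=\tfrac12M\alpha_3r_2>\tfrac12M\alpha_3r_0=\int(v'^2+v^2),$$
which contradicts (16). Hence $r_0=1$. It follows that $r_2=1$ if $w\not\equiv0$. Also $r_1=1/a$ if $f\not\equiv0$. So $(f,v,w)$ is an $a$-profile.

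By §3.1, $w$ either vanishes identically or has exactly two zeros. In both cases $w'$ vanishes somewhere. If $f\equiv0$, the constraint gives $v'=0$ at that point, contrary to (16). So $f\not\equiv0$, and $f$ has exactly one zero. The profile is therefore planar or two-sheeted.

Now repeat the whole argument with the third term of $N_a$ deleted. Then $w\equiv0$, so $\nu_a^0$ is the unique maximizer of this relaxed problem. Hence $M\le2\Lambda_0(a)$.

By Lemma 6, $\nu_a^0$ satisfies the full constraint exactly when $a\ge a_*$. In that case it is also the unique maximizer of the full problem. For $a<a_*$, every maximizer must be two-sheeted, and Proposition 7 gives uniqueness. ∎

### Proof of Theorem 1

Part 1 follows from Propositions 7 and 8, and $\nu_a=V_a\,dt$. The metric $g_a$ is smooth by §3.1. Its eigenvalues follow by separation of variables, since $r_1(\nu_a)=1/a$, $r_0(\nu_a)=1$ and $r_2(\nu_a)\le1$.

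Let $a<a'$. The measure $\nu_{a'}$ satisfies $N_a\le1$, but it is not a maximizer, because $r_1\ne1/a$. Likewise $\frac a{a'}\nu_a$ satisfies $N_{a'}\le1$, but it is not a maximizer, because $r_0\ne1$. Thus
$$\Lambda(a')<\Lambda(a)<\frac{a'}a\Lambda(a').$$
So $\Lambda$ is continuous and strictly decreasing, and $a\Lambda(a)$ is strictly increasing. Since $\Lambda(1)=2$ and $a\Lambda(a)\le a\Lambda_0(a)\to0$ as $a\to0$, part 2 follows.

Given $\mu$, take $\eta$, $a$ and $\nu$ from Proposition 5. Then $N_a(\eta\nu)\le1$ and $|\eta\nu|=2\eta$, so
$$\eta\le\Lambda(a),\qquad\lambda_1\le a\Lambda(a)\le a\Lambda_0(a).\tag{17}$$
Hence $\Gamma(\lambda_1)\ge\Lambda(a)\ge\eta$, which is (3).

If equality holds, then $\eta\nu$ is a translate of $\nu_a$. So $r_0(\nu)=1/\eta$, and Proposition 5 gives $\mu=\nu\otimes d\theta$. Conversely, each $g_a$ gives equality by part 2. ∎

## 5. Proof of Theorem 2

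### 5.1 The range

Since $\lambda_2\le\eta\le\Gamma(\lambda_1)$, Theorem 1 gives one inclusion and the statement about the upper boundary. It remains to realize the points $c\Lambda(a)\,(a,1)$ with $0<c<1$. For $a=1$ we use [WZ1, Proposition 6.1], which states that $(\lambda,\lambda)\in\mathscr R$ for all $0<\lambda\le2$.

Let $a<1$. We first find a measure $\nu'$ with
$$|\nu'|=|\nu_a|,\qquad r_0\le1,\qquad r_2=ar_1,\qquad r_1\le1/(ca).$$
If $r_2(\nu_a)=1$, take $\nu'=\nu_a$. Suppose instead that $r_2(\nu_a)<1$. By duality, $r_1$ and $r_2$ are the top two eigenvalues of the compact form $\int_{\mathbb R}(\int_t^\infty g\,d\nu_a)^2dt$ on the mean-zero functions $g\in L^2(\nu_a)$.

Move the mass lying in $(R,\infty)$ to the right by a distance $\ell\ge0$. This does not increase the kernel $e^{-|t-t'|}$, so it does not increase $r_0$. It adds to the form the rank-one term
$$\ell\Big(\int_R^\infty g\,d\nu_a\Big)^2=\xi\langle g,p_R\rangle^2.$$
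Here $\xi$ is proportional to $\ell$, and the unit vectors $p_R$ tend weakly to $0$ as $R\to\infty$. By compactness, the top two eigenvalues tend to $1/a$ and $\max\{r_2(\nu_a),\xi\}$, uniformly for $0\le\xi\le a^{-1/2}$. So for large $R$, the ratio $r_2/r_1$ is below $a$ at $\xi=0$ and above $a$ at $\xi=a^{-1/2}$. The intermediate value theorem gives $\nu'$.

Now push $c\nu'$ forward by $t\mapsto\beta t$, where $\beta=1/(ca\,r_1(\nu'))\ge1$. The dilation multiplies $r_1$ and $r_2$ by $\beta$ and does not increase $r_0$. The resulting measure $\nu''$ has $r_1=1/a$, $r_2=1$ and $r_0\le1$.

The density of $\nu''$ is $O(e^{-2|t|/\beta})$. So $\nu''\otimes d\theta$ has density in $L^p(\mathbb S^2)$ for some $p>1$, and it is admissible. It has $\lambda_1=a$, $\lambda_2=1$ and mass $4\pi c\Lambda(a)$. Normalizing the mass gives the required point.

### 5.2 The asymptotic formula

Let $a\to0$, and consider the two-sheeted profile on $[0,\infty)$, with initial data (13). Then $\Lambda=\int_0^\infty V$, and $\Lambda\le4$ by [N]. Hence $\varepsilon=a\int_0^\infty Vf\le4\sqrt a\to0$.

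Write $(v,w)=R(\cos\vartheta,\sin\vartheta)$ and $c=\cos\vartheta$. Then $R=(1-af^2)^{1/2}$ decreases from $1$, and (2) gives
$$(R^2\vartheta')'=-vw,\qquad V=\vartheta'^2+c^2-\frac{R''}R,\qquad h:=c^2-\vartheta'^2=\frac{f'^2+R'^2}{R^2}.\tag{18}$$
The function $R^2\vartheta'$ vanishes at $0$ and at $\infty$, and $w$ changes sign once. So $\vartheta'>0$ on $(0,\infty)$, and $\vartheta$ increases from $-\arccos\varepsilon$ to $\pi/2$. Also $h'=4(R'/R)\vartheta'^2$, so $h$ decreases from $\varepsilon^2$ to $0$.

**The factor $R$ is close to $1$.** We have $\vartheta'^2\ge c^2-\varepsilon^2$. So $\vartheta$ reaches $\arccos\varepsilon$ at a time $t_1\le2K$, where
$$K=\int_\varepsilon^1\frac{dc}{\sqrt{(c^2-\varepsilon^2)(1-c^2)}}=\log\frac4\varepsilon+o(1).$$
Since $f'\le\varepsilon$, we get $f(t_1)\le2K\varepsilon$. Hence $w\ge\frac12$ on $[t_1,\infty)$, and
$$f(\infty)-f(t_1)\le\int_{t_1}^\infty v\le2\int_{t_1}^\infty vw\le2\vartheta'(t_1)\le2\varepsilon.$$
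Therefore $\delta:=-4\log R(\infty)=O(\varepsilon^2K^2)=o(\varepsilon)$.

Let $T$ be the zero of $\vartheta$. Integrate the formula for $h'$, using $\vartheta'^2\le c^2$ and the monotonicity of $c$ on each side of $T$. This gives
$$\varepsilon^2-\delta c^2\le h\le\varepsilon^2\quad(t\le T),\qquad0\le h\le\delta c^2\quad(t\ge T).\tag{19}$$
In particular,
$$T=\int_\varepsilon^1\frac{dc}{\vartheta'\sqrt{1-c^2}}=\log\frac4\varepsilon+o(1).$$

**The second eigenvalue.** Integrating the formula for $V$ in (18) gives
$$\Lambda=2\big(1+\sqrt{1-\varepsilon^2}\big)+\int_0^\infty(c-\vartheta')^2dt-\int_0^\infty(R'/R)^2dt.$$
Since $|R'/R|\le\varepsilon$, the last integral is at most $\varepsilon\delta=o(\varepsilon^2)$. By (19), the set where $t\ge T$ or $c\ge\frac12$ contributes $O(\delta^2+\varepsilon^4)$ to the first integral. On the remaining interval, substitute $c=\varepsilon\cosh s$. Then (19) and dominated convergence show that its contribution is $\varepsilon^2\int_0^\infty e^{-2s}ds+o(\varepsilon^2)$. Thus
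$$4-\Lambda\sim\varepsilon^2/2\sim8e^{-2T}.\tag{20}$$

**The first eigenvalue.** By (19) and (8), $V(T+x)\to2\operatorname{sech}^2x$ locally uniformly. Moreover $(\operatorname{artanh}\sin\vartheta)'=\vartheta'/c\ge\frac12$, except on the initial interval where $c\le2\varepsilon$, which has bounded length. As $V\le2c^2$, this gives the uniform bound $V(T+x)\le Ce^{-|x|}$.

Now $f(t)=a\int_0^\infty\min(t,t')f(t')V(t')\,dt'$, and $f>0$ on $(0,\infty)$. So $1/a$ is the top eigenvalue of the kernel $T+\min(x,x')$ on $L^2((-T,\infty),V(T+x)\,dx)$. The constant kernel $T$ has rank one and eigenvalue $T\Lambda$. The kernel $\min(x,x')$ has uniformly bounded Hilbert–Schmidt norm. First-order perturbation theory gives
$$\frac1{a\Lambda}=T+\frac14\iint\min(x,x')\operatorname{sech}^2x\operatorname{sech}^2x'\,dx\,dx'+o(1)=T-\frac12+o(1).$$
With (20), this gives $4-\Lambda\sim\frac8e\exp(-2/(a\Lambda))$, which is (5). ∎

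## 6. Three eigenvalues and explicit bounds

### Proof of Theorem 3

Let $E$ be the ellipsoid in (6). Map an octant of $\mathbb S^2$ conformally onto the corresponding octant of $E$, matching vertices, and extend by reflection. This gives a conformal diffeomorphism $U:\mathbb S^2\to E$ that commutes with the coordinate reflections and satisfies $U(x)\cdot x>0$.

For $|\xi|\le1$ let
$$T_\xi(x)=\xi+\frac{(1-|\xi|^2)(x+\xi)}{|x+\xi|^2}.$$
This is a Möbius map if $|\xi|<1$. If $|\xi|=1$, it equals $\xi$ away from one point. For $\Omega\in O(3)$, put $u=U\circ\Omega\circ T_\xi$ and
$$\Psi(\Omega,\xi)=\int(u,\ u_2\phi_1,\ u_3\phi_1,\ u_3\phi_2)\,d\mu,\qquad\Psi_0(\Omega,\xi)=(\Omega\xi,\ \Omega_{21},\Omega_{31},\Omega_{32}).$$

Both maps are continuous with values in $\mathbb R^6$. They transform in the same way when the signs of the rows of $\Omega$ are changed. So they are sections of one rank-six bundle over the compact six-manifold $(O(3)/\{\pm1\}^3)\times\overline{B^3}$.

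The linear homotopy between them has no zeros on the boundary, because $U(\Omega\xi)\cdot\Omega\xi>0$ there. The section $\Psi_0$ has exactly one zero, given by $\xi=0$ and $\Omega$ diagonal, and this zero is transverse. The number of zeros modulo $2$ is a homotopy invariant, so $\Psi$ has a zero with $|\xi|<1$.

At that zero, $u_i$ is orthogonal to $\phi_0,\dots,\phi_{i-1}$ for $i=1,2,3$. Hence
$$\mu(\mathbb S^2)=\sum_i\lambda_i\int u_i^2d\mu\le\sum_iD(u_i)=2\operatorname{Area}(E).$$

For sharpness we use the critical metrics of [P]. On any ellipsoid $E=\{\sum\ell_ix_i^2=1\}$, the mean curvature formula gives $-\Delta_Ex_i=\rho\,\ell_ix_i$ with a smooth function $\rho>0$. The metric $\rho g_E$ therefore has the eigenvalues $\ell_1,\ell_2,\ell_3$, and its area is $\sum D(x_i)=2\operatorname{Area}(E)$. If $E$ is nearly round, these are its first three positive eigenvalues, by continuity of the spectrum. ∎

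### Proof of Corollary 4

**The first inequality.** In (17), put $m=1-a$ and $d=2-\lambda_1$. Then $\lambda_1\mathcal H=\frac32d-2m$. We have
$$\frac{\arcsin\sqrt m}{\sqrt{m(1-m)}}=\sum_{n\ge0}\frac{(2n)!!}{(2n+1)!!}m^n,$$
and the coefficients decrease. So all nonconstant Taylor coefficients of $a\Lambda_0(a)$ in $m$ are negative, and (17) gives
$$d\ge\tfrac43m\big(1+\tfrac1{10}m+\tfrac2{35}m^2\big).$$
The function $\frac34d-\frac9{160}d^2$ increases on $[0,2]$. Therefore
$$\tfrac34d-\tfrac9{160}d^2\ge m+\tfrac1{10}m^2+\tfrac2{35}m^3-\tfrac1{10}m^2\big(1+\tfrac m6\big)^2\ge m.$$
This is $\lambda_1\mathcal H\ge\frac9{80}d^2$. In particular, $(2-\lambda_i)^2\le18\mathcal H$ whenever $\lambda_i\le2$.

**The second inequality.** Put $S=\sum(\lambda_i-2)^2$, $y_i=1/\lambda_i$, $u=\frac12-y_2$ and $s=\frac12-y_3$. By the area formula for an ellipsoid, (6) reads
$$\frac1{4\pi}\int_{\mathbb S^2}\big(y_2y_3n_1^2+y_1y_3n_2^2+y_1y_2n_3^2\big)^{1/2}dn\ge\frac12.\tag{21}$$
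Jensen's inequality gives
$$y_1y_2+y_1y_3+y_2y_3\ge\tfrac34.\tag{22}$$
We use $\lambda_2\le4$ and $\lambda_3\le6$, and split into the same four cases as [WZ1].

*Case $\lambda_3\le2$.* Then $S\le54\mathcal H$.

*Case $\lambda_2\ge2$.* Inequality (22) is equivalent to $(1-u-s)\mathcal H\ge u^2+us+s^2$. Hence $\mathcal H\ge u^2+s^2/(1-s)$. Also $(\lambda_2-2)^2\le64u^2$ and $(\lambda_3-2)^2=4\lambda_3^2s^2\le96s^2/(1-s)$. So $S\le(18+96)\mathcal H$.

In the remaining cases put $p=\frac12(y_1+y_2)=\frac12(1+\mathcal H+s)$.

*Case $\lambda_2<2<\lambda_3\le4$.* From (22), $p^2+2py_3\ge\frac34$, that is, $3s^2\le\mathcal H(4+\mathcal H-2s)$. This gives $3s^2\le(4-s)\mathcal H$ when $\mathcal H\le s$, and the same bound is obvious when $\mathcal H>s$. So $(\lambda_3-2)^2\le\frac43\lambda_3^2(4-s)\mathcal H\le80\mathcal H$, and $S\le(36+80)\mathcal H$.

*Case $\lambda_2<2$ and $4\le\lambda_3\le6$.* In (21), apply Jensen's inequality on the circles $n_3=z$. Then apply the AM–GM inequality with the weight $\gamma=\frac12\sqrt{1+3z^2}$:
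$$\begin{aligned}1&\le2\int_0^1\sqrt{p\,\big(y_3(1-z^2)+pz^2\big)}\,dz\le\int_0^1\Big(\gamma p+\frac{y_3(1-z^2)+pz^2}\gamma\Big)dz\\&=\frac{14-J}{12}\,p+\frac{7J-2}3\,y_3,\end{aligned}$$
where $J=\log(2+\sqrt3)/\sqrt3=0.76034\ldots$. Hence $1\le1.1034\,p+1.1075\,y_3$. Since $y_3\le\frac14$, we obtain
$$\mathcal H=2p+y_3-\tfrac32\ge0.31-y_3=s-0.19.$$
For $i=1,2$ we have $(\lambda_i-2)^2\le2y_i-1$. So
$$S\le2\mathcal H+k(s),\qquad k(s)=2s+\frac{16s^2}{(1-2s)^2}.$$
The function $k$ is convex on $[\frac14,\frac13]$, with $k(\frac14)=\frac92$ and $k(\frac13)=\frac{50}3$. Comparing at the endpoints gives $k(s)\le118(s-0.19)$ on this interval. Thus $S\le120\mathcal H$. ∎
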